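\documentclass[amsmath,amssymb,nofootinbib,notitlepage,twocolumn]{revtex4-2}
\usepackage{bm}
\usepackage[colorlinks]{hyperref}
\newcommand{\vp}{\bm{\hat v}_+}
\newcommand{\vm}{\bm{\hat v}_-}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Electromagnetic Scoot at Any Angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When charged particles scatter, their mechanical mass moment changes by a finite amount, known as the electromagnetic scoot. We prove an exact formula for the scoot of any number of point charges obeying the Lorentz-Dirac equation, at any coupling and with radiation included. We also prove it for a dispersing collisionless plasma, where no self-energy has to be discarded. The formula consists of elementary functions of the asymptotic velocities and one further term, which we bound. We use it to obtain the scoot in closed form in three regimes: a heavy target at any speed and angle, slow motion at any mass ratio and angle, and small-angle scattering through third order at any speed. At large angles the radiative scoot is of the same order in the charges as the Coulombic one. It remains finite as the radiated energy goes to zero, and for a heavy target it dominates at high speed.
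\end{abstract}

\maketitle

\section{Introduction}

A scattering encounter redistributes ten conserved quantities between particles and field. The least familiar are the three components of the mass moment, whose mechanical part is
\begin{align}
\bm N_{\rm mech}=\sum_I\left(E_I\bm r_I-t\,\bm p_I\right).
\end{align}
Gralla and Lobo found that this quantity changes at first order in the coupling, both in gravity \cite{GLgrav} and in electromagnetism \cite{GL}, and called the change a scoot. For two charges in the center of energy-momentum (CEM) frame their result is $\Delta\bm N_{\rm mech}=2\Lambda\bm{\hat z}$, with
\begin{align}\label{Lambda}
\Lambda=\frac{q_1q_2}{\gamma^2v^2}\log\frac{m_1+\gamma m_2}{m_2+\gamma m_1}.
\end{align}
Here $v$ and $\gamma$ are the relative speed and Lorentz factor, and particle 1 moves along $\bm{\hat z}$. They argued that a general encounter has a conservative scoot $\Lambda(\vp+\vm)$, where $\vm$ and $\vp$ are the initial and final directions of particle 1. The radiative part was left undetermined.

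Several further pieces are now known. Bhardwaj and Lippstreu \cite{BL} found the Coulombic term for any number of charges in any frame. Gralla, Lobo and Wei \cite{GLW} showed that this term is absent on hyperboloidal slices, argued from the stress tensor that the remaining change equals the radiated flux, and computed the scoot at second order. The radiated angular momentum tensor was formulated covariantly by Manohar, Ridgway and Shen \cite{MRS}, and its zero-frequency part was found for a general process by Di Vecchia, Heissenberg and Russo \cite{DHR}. At third order, the radiated momentum is given in Ref.~\cite{Saketh}, and the loss of ordinary angular momentum has been treated by Jakobsen and Stoldt \cite{JS}. To our knowledge the complete scoot has not been evaluated beyond second order, or at large angle.

In this paper we first prove an exact law for the scoot, and then evaluate it. We use Gaussian units with the speed of light equal to one, signature $(+,-,-,-)$, and $(A\wedge B)^{\mu\nu}=A^\mu B^\nu-A^\nu B^\mu$. The mechanical angular momentum tensor at time $t$ is
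\begin{align}
M_{\rm mech}=\sum_I m_I\,z_I\wedge u_I,\qquad N^i_{\rm mech}=M^{i0}_{\rm mech},
\end{align}
where $z_I$ is the worldline and $u_I$ the four-velocity. Let $u_I^\pm$ be the final and initial four-velocities, with time components $\gamma_I^\pm$.

\textit{For every scattering solution of the Lorentz-Dirac equations, as defined in Sec.~\ref{sec:setup}, $M_{\rm mech}$ has limits as $t\to\pm\infty$, approached with error $O(\log|t|/|t|)$. Their difference is}
\begin{align}\label{main}
\Delta M_{\rm mech}=\sC_++\sC_--\sS-\sW ,
\end{align}
\textit{where}
\begin{align}
\sC_\pm&=\sum_{I<J}\frac{q_Iq_J\;u_I^\pm\wedge u_J^\pm}{[(u_I^\pm\cdot u_J^\pm)^2-1]^{3/2}}\log\frac{\gamma_I^\pm}{\gamma_J^\pm},\label{C}\\
\sS&=\sum_{I,J}q_Iq_J\,g(u_I^-\cdot u_J^+)\;u_I^-\wedge u_J^+,\label{S}\\
g(\sigma)&=\frac{\sigma\sqrt{\sigma^2-1}-\operatorname{arccosh}\sigma}{(\sigma^2-1)^{3/2}},\quad g(1)=\tfrac23 .
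\end{align}
\textit{The wave term $\sW$ is given by Eq.~\eqref{W} and obeys the bound \eqref{bound}. The same law holds for a continuous distribution of charge under the conditions of Sec.~\ref{sec:plasma}.}

The Coulombic term $\sC_\pm$ is that of Ref.~\cite{BL}, and the static term $\sS$ is the zero-frequency contribution of Ref.~\cite{DHR}. What we add is a proof from the equations of motion, with no expansion and no divergent integrals, together with its extension to a plasma and control of $\sW$.

This control gives explicit results at all orders in the coupling. For a light charge scattered by a heavy one we find
\begin{align}\label{heavy}
\Delta\bm N_{\rm mech}=\frac{q_1q_2}{\gamma^2v^2}\Big[&(\vp+\vm)\log\gamma\nonumber\\
&+(\vp-\vm)(\gamma^2v-\operatorname{arctanh}v)\Big],
\end{align}
at any speed and any angle. We also obtain the scoot for slow charges of any mass ratio at any angle, through the first order at which the wave term enters [Eqs.~\eqref{elastic} and \eqref{slow}]. Finally, we extend the small-angle scoot from second to third order [Eqs.~\eqref{third} and \eqref{NW3}]. These three evaluations are asymptotic expansions in the usual sense: they assume that the motion approaches the corresponding heavy-target, Newtonian or straight-line motion regularly.

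Section~\ref{sec:setup} defines the problem, and Sec.~\ref{sec:law} proves Eq.~\eqref{main}. Section~\ref{sec:two} contains the two-body results, which we discuss in Sec.~\ref{sec:disc}. Two appendices evaluate the wave term.

\section{Scattering of relativistic charged particles}\label{sec:setup}

Each particle moves in the retarded fields of the others and feels its own radiation reaction,
\begin{align}\label{LD}
m_Ia_I^\mu=q_I\sum_{J\ne I}F^{\mu\nu}_{J,\rm ret}u_{I\nu}+\tfrac23q_I^2\Big[\frac{da_I^\mu}{d\tau}+(a_I\cdot a_I)u_I^\mu\Big],
\end{align}
where $a_I=du_I/d\tau$. By a \textit{scattering solution} we mean a finite set of disjoint, $C^3$, timelike worldlines that solve \eqref{LD} for all $\tau$, with
\begin{align}
a_I\to0,\qquad u_I\to u_I^\pm\qquad(\tau\to\pm\infty).
\end{align}
The $u_I^+$ must be distinct from one another, and so must the $u_I^-$. No quantity is assumed small. Below, $|\cdot|$ is the Euclidean norm in the chosen frame and $c$ denotes a constant.

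\subsection{Falloff of the acceleration}

We first show that these assumptions imply
\begin{align}\label{falloff}
a_I=O(\tau^{-2}),\qquad z_I=u_I^\pm\tau+O(\log|\tau|).
\end{align}
Let $A(T)$ be the supremum of $|a_I(\tau)|$ over all $I$ and all $|\tau|\ge T$. Since $z_I=u_I^\pm\tau+o(\tau)$ with distinct velocities, there is a $\lambda\in(0,1)$ with the following property. For large $|\tau|$, the retarded point on any other worldline has proper time at least $\lambda|\tau|$ in magnitude and lies at least a distance $\lambda|\tau|$ away. The Li\'enard-Wiechert formula then bounds the Lorentz force $f_I$ by $c\,[\tau^{-2}+A(\lambda|\tau|)/|\tau|]$.

With $\tau_0=2q_I^2/3m_I$, Eq.~\eqref{LD} reads
\begin{align}
a_I-\tau_0\frac{da_I}{d\tau}=\frac{f_I}{m_I}+\tau_0(a_I\cdot a_I)u_I .
\end{align}
Multiply by $e^{-\tau/\tau_0}$ and integrate from $\tau$ to $\tau+|\tau|/2$. Because $A\to0$, the result is
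\begin{align}
A(T)\le cT^{-2}+o(1)\,A(\lambda T/2).
\end{align}
Thus $H(T)=T^2A(T)$ obeys $H(T)\le c+\frac12H(\lambda T/2)$ for large $T$ and is bounded. Integrating $a_I=O(\tau^{-2})$ twice completes the proof of \eqref{falloff}.

\subsection{Time-symmetric and radiative fields}

Following Dirac \cite{Dirac}, we split each retarded potential into half the sum and half the difference of the retarded and advanced potentials,
\begin{align}
A_J(x)&=q_J\int\delta\big((x-z_J)^2\big)\,u_J\,d\tau,\\
A_J^{\rm rad}(x)&=q_J\int\operatorname{sgn}(t-z_J^0)\,\delta\big((x-z_J)^2\big)\,u_J\,d\tau .
\end{align}
Dirac showed that the self-force in \eqref{LD} is the Lorentz force of $A_I^{\rm rad}$. Particle $I$ therefore moves in the time-symmetric potentials $A_J$ of the other particles and in the total radiative potential $A^{\rm rad}=\sum_JA_J^{\rm rad}$.

The radiative potential is a superposition of plane waves (see Ref.~\cite{Herdegen} for this representation). Let $k=(1,\bm n)$ be null, and let $\langle\cdot\rangle$ be the average over the unit vector $\bm n$. Define the waveform
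\begin{align}\label{h}
h(s,k)=\sum_Ih_I,\qquad h_I=\frac{q_Iu_I}{k\cdot u_I}\bigg|_{k\cdot z_I=s}.
\end{align}
The retarded potential at null infinity is $h(t-r,k)/r$. Differentiating $\langle\delta(k\cdot x)\rangle=\Theta(r-|t|)/2r$ in time gives $\operatorname{sgn}(t)\delta(x^2)=-\langle\delta'(k\cdot x)\rangle$. Hence
\begin{align}\label{plane}
A^{\rm rad}(x)=-\big\langle\dot h(k\cdot x,k)\big\rangle,\qquad F^{\rm rad}=-\big\langle k\wedge\ddot h\big\rangle,
\end{align}
where a dot on a waveform denotes $\partial_s$. By \eqref{falloff}, $\dot h=O(s^{-2})$ uniformly in $\bm n$.

\section{Analysis of conserved quantities}\label{sec:law}

The change in $M_{\rm mech}$ is the integral of the torque $z\wedge f$, with $f$ the four-force. We treat the two parts of the field in turn.

\subsection{Time-symmetric contribution}\label{sec:sym}

Fix a pair $I\ne J$, put $X=z_I(\tau)-z_J(\tau')$, and define
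\begin{align}
G=q_Iq_J\big[\delta(X^2)\,u_I\wedge u_J-2\delta'(X^2)(u_I\cdot u_J)\,z_I\wedge z_J\big].
\end{align}
Using $F^{\mu\nu}u_\nu=u_\nu\partial^\mu A^\nu-dA^\mu/d\tau$, the torques of the time-symmetric fields on $I$ and on $J$ are, respectively,
\begin{align}
&\int G\,d\tau'-q_I\frac{d}{d\tau}\big[z_I\wedge A_J(z_I)\big],\\
-&\int G\,d\tau-q_J\frac{d}{d\tau'}\big[z_J\wedge A_I(z_J)\big].
\end{align}
These are the two partial derivatives of
\begin{align}\label{Phi}
\Phi(\tau_I,\tau_J)=\bigg(&\int_{\substack{\tau<\tau_I\\ \tau'>\tau_J}}-\int_{\substack{\tau>\tau_I\\ \tau'<\tau_J}}\bigg)G\,d\tau\,d\tau'\nonumber\\
&-q_Iz_I\wedge A_J(z_I)-q_Jz_J\wedge A_I(z_J),
\end{align}
where the second line is evaluated at $\tau_I$ and $\tau_J$. Up to sign, $\Phi$ is the interaction angular momentum of action-at-a-distance electrodynamics \cite{DS}; its gravitational analog was used in Ref.~\cite{BD}. The integrated torque on the pair equals the change in $\Phi$, so only the limits of $\Phi$ are needed.

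Let the points $z_I(\tau_I)$ and $z_J(\tau_J)$ be spacelike separated. Each integral in \eqref{Phi} then meets only one branch of the light cone. It involves only the finite piece of each worldline that lies between the past and future light cones of the point on the other worldline. On the cone $\partial_{\tau'}X^2=-2X\cdot u_J\ne0$, so the $\tau'$ integral can be done, with one integration by parts for $\delta'$. What remains is an ordinary integral over a bounded range, plus endpoint terms. The integrand is smooth in the positions and velocities and at most linear in the acceleration.

Now put both points on the slice of time $t$. The function $\Phi$ is unchanged when all positions and proper times are divided by $|t|$. By \eqref{falloff}, the relevant rescaled pieces differ from the rays $u_I^\pm\tau$ and $u_J^\pm\tau$ by $O(\log|t|/|t|)$ in position, velocity and acceleration. With this error, $\Phi$ equals its value on the rays.

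On the rays the time-symmetric field is the boosted Coulomb field $q_J\,x\wedge u_J/[(u_J\cdot x)^2-x^2]^{3/2}$. The two torques are $-\sU/|\tau_I|$ and $+\sU/|\tau_J|$, where
\begin{align}
\sU=\frac{q_Iq_J\,u_I\wedge u_J}{[(u_I\cdot u_J)^2-1]^{3/2}} .
\end{align}
Therefore
\begin{align}\label{Phirays}
\Phi=\mp\,\sU\log(\tau_I/\tau_J)+\Phi_0,
\end{align}
with the upper sign at late times. The constant $\Phi_0$ is the value at $\tau_I=\tau_J$. By \eqref{Phi} it is $u_I\wedge u_J$ times a function of $u_I\cdot u_J$, and so it is odd under $I\leftrightarrow J$. But \eqref{Phi} is even under this exchange, so $\Phi_0=0$.

On a slice of constant $t$ we have $\tau_I/\tau_J\to\gamma_J^\pm/\gamma_I^\pm$. The sum of $\Phi$ over pairs thus tends to $\pm\sC_\pm$, and the time-symmetric torque contributes $\sC_++\sC_-$ to \eqref{main}. At equal proper times \eqref{Phirays} vanishes instead, in agreement with Ref.~\cite{GLW}.

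\subsection{Radiative contribution}\label{sec:rad}

Extend \eqref{h} to all future null $k$, and let $\cD^{\mu\nu}=k^\mu\partial/\partial k_\nu-k^\nu\partial/\partial k_\mu$ act at fixed $s$. Since $\partial\tau/\partial k_\mu=-z^\mu/(k\cdot u)$ at fixed $s$, we have
\begin{align}\label{Dh}
\cD h_I^\rho=\partial_s\big[(z_I\wedge k)\,h_I^\rho\big].
\end{align}
For two vector-valued functions of $k$, define
\begin{align}
B(f,f')=\big\langle f\wedge f'-f'_\rho\,\cD f^\rho\big\rangle .
\end{align}

We insert \eqref{plane} in the torque on particle $I$, and for each $k$ we change variable to $s=k\cdot z_I$. This gives
\begin{align}\label{torque}
&-\Big\langle\int\big[(z_I\wedge k)(h_I\cdot\ddot h)-q_I\,z_I\wedge\ddot h\big]ds\Big\rangle\nonumber\\
&\qquad=-\int B(h_I,\dot h)\,ds .
\end{align}
Here we integrated by parts, using \eqref{Dh} and $\partial_s(q_Iz_I)=h_I$. Both $h_I$ and $\cD h_I$ are bounded and $\dot h=O(s^{-2})$. If the integral is cut off at time $t$, the boundary terms and the omitted tail are therefore $O(1/|t|)$. The total radiative torque is $-\int B(h,\dot h)\,ds$. The same steps give the radiated momentum $P=-\langle k\int\dot h\cdot\dot h\,ds\rangle$.

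Let $h^\pm=\sum_Iq_Iu_I^\pm/(k\cdot u_I^\pm)$ be the limits of $h$, and put $w=h-\frac12(h^++h^-)$. Then
\begin{align}\label{split}
\int B(h,\dot h)\,ds=\tfrac12B(h^++h^-,h^+-h^-)+\sW,
\end{align}
where
\begin{align}\label{W}
\sW=\int_{-\infty}^\infty B(w,\dot w)\,ds .
\end{align}

To evaluate the first term, take unit vectors with $u\cdot u'=\sigma$. Then
\begin{align}
\Big\langle\frac1{(k\cdot u)(k\cdot u')}\Big\rangle=\mathcal I(\sigma)\equiv\frac{\operatorname{arccosh}\sigma}{\sqrt{\sigma^2-1}} .
\end{align}
Extending this by homogeneity and differentiating in $u$ gives
\begin{align}
\Big\langle\frac{k\wedge u}{(k\cdot u)^2(k\cdot u')}\Big\rangle=\mathcal I'(\sigma)\,u\wedge u' .
\end{align}
It follows that
\begin{align}
B\Big(\frac{u}{k\cdot u},\frac{u'}{k\cdot u'}\Big)=(\mathcal I+\sigma\mathcal I')\,u\wedge u'=g(\sigma)\,u\wedge u'.
\end{align}
This is antisymmetric, so the first term of \eqref{split} equals $B(h^-,h^+)=\sS$. The two ends were treated independently throughout, so each limit of $M_{\rm mech}$ exists separately. This proves Eq.~\eqref{main}.

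The wave term is controlled by the dimensionless numbers
\begin{align}
V_I=\int|a_I|\,d\tau,\qquad Y_I=\sup_\tau|z_I||a_I| .
\end{align}
Equation~\eqref{h} bounds $|w|$ and $\int|\dot w|ds$ by $c\sum|q_I|V_I$. Equation~\eqref{Dh} bounds $|\cD w|$ by $c\sum|q_I|(V_I+Y_I)$. Hence
\begin{align}\label{bound}
|\sW|\le c\sum_I|q_I|V_I\sum_J|q_J|(V_J+Y_J),
\end{align}
where $c$ depends only on the largest Lorentz factor attained.

\subsection{Field contribution}

The cross terms of the Maxwell stress tensor have divergence equal to minus the mutual Lorentz force density. By \eqref{falloff} the retarded fields are $O(r^{-2})$ at fixed $t$, so the flux of angular momentum through a surface of size $r$ is $O(1/r)$. The change in the cross-term field tensor $M_{F\times}$ between two times is therefore minus the integrated mutual torque. This holds for any fixed shape of integration region that is scaled to infinite size, although $M_{F\times}$ itself converges only conditionally \cite{GL}. Including the self-torque from \eqref{LD}, we obtain
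\begin{gather}
\Delta M_{\rm mech}+\Delta M_{F\times}+\sum_IR_I=0,\\
R_I=\tfrac23q_I^2\int\big[u_I\wedge a_I-(a_I\cdot a_I)\,z_I\wedge u_I\big]d\tau .\label{RI}
\end{gather}
The quantity $R_I$ is the part of $\sS+\sW$ that is quadratic in $h_I$.

\subsection{Continuous matter}\label{sec:plasma}

The scoot does not depend on the point-particle treatment of self-energy. Consider a $C^1$ solution of the relativistic Vlasov equation for all $t\in\mathbb R$, driven by its own retarded field $F\in C^1$. We assume that:
\begin{enumerate}
\item[(i)] the support is compact at $t=0$, and the momenta are bounded for all time;
\item[(ii)] $|F|\le c(1+|t|)^{-2}$ on the support;
\item[(iii)] the number density is at most $c(1+|t|)^{-3}$.
\end{enumerate}
Calogero \cite{Calogero}, building on Glassey and Strauss \cite{GS}, constructed global solutions with these properties for all sufficiently small, compactly supported $C^2$ data.

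\textit{Under these assumptions the limits of $M_{\rm mech}$ exist and Eq.~\eqref{main} holds, with sums replaced by integrals over the characteristics against the charge measure $dq$, and with $\sum_{I<J}$ replaced by $\frac12\iint$.}

To prove this, note that the characteristics are $C^3$ and obey \eqref{falloff} uniformly. Section~\ref{sec:rad} then applies unchanged. In Sec.~\ref{sec:sym} we must control pairs that come close together.

Let $d$ be the separation of a pair at time $t$. The speeds are bounded by some $v_*<1$, so the field of one member at the other is at most $c(d^{-2}+d^{-1})$. This is integrable against a bounded density, so over a finite time interval we may compute the torque pair by pair.

Almost every pair meets the conditions of Sec.~\ref{sec:sym}. The characteristics that intersect a given worldline form a four-parameter family in a six-dimensional phase space, which has measure zero. By (iii), those with asymptotic velocity within $\delta$ of a given value have measure at most $c\delta^3$. So almost every pair is disjoint and has distinct asymptotic velocities, and $\Phi$ converges for almost every pair.

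It remains to exchange this limit with the integral over pairs. Every null vector $X$ that enters \eqref{Phi} has $d/(1+v_*)\le|X^0|\le d/(1-v_*)$. For large $|t|$ its endpoints lie at times comparable to $t$, where $|a|d$ is bounded. Also $|z_I\wedge z_J|\le c|t|d$ and $d\le c|t|$. Inserting these in \eqref{Phi} gives $|\Phi|\le c|t|/d$. By (iii),
\begin{align}
\iint|\Phi|^2\,|dq|\,|dq'|\le\frac{c}{|t|^3}\int_{d\le c|t|}\frac{t^2}{d^2}\,d^3x\le c .
\end{align}
The family $\Phi$ is thus uniformly integrable, and the exchange is allowed.

\section{The two-body scoot}\label{sec:two}

For two particles we write $\gamma=\cosh\eta$ and $p=\gamma v=\sinh\eta$, and we let $b$ be the impact parameter. We denote the mass moment components of $\sW$ by $N_W^i=\sW^{i0}$.

Suppose that the energy and momentum lost to radiation can be neglected in the outgoing velocities. In the CEM frame we then have $u_1^\pm=(\gamma_1,p_1\bm{\hat v}_\pm)$ and $u_2^\pm=(\gamma_2,-p_2\bm{\hat v}_\pm)$, where
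\begin{align}
\gamma_1=\frac{m_1+\gamma m_2}{E_0},\qquad p_1=\frac{m_2p}{E_0},
\end{align}
and likewise with $1\leftrightarrow2$. Here $E_0^2=m_1^2+m_2^2+2\gamma m_1m_2$. Let $\theta$ be the deflection angle, taken positive for repulsion. Equation~\eqref{main} becomes
\begin{align}\label{elastic}
\Delta\bm N_{\rm mech}=\Lambda(\vp+\vm)+\Gamma(\theta)(\vp-\vm)-\bm N_W,
\end{align}
where
\begin{align}
\Gamma(\theta)={}&q_1^2\gamma_1p_1\,g(\gamma_1^2-p_1^2\cos\theta)\nonumber\\
&-q_2^2\gamma_2p_2\,g(\gamma_2^2-p_2^2\cos\theta)\nonumber\\
&+q_1q_2(\gamma_2p_1-\gamma_1p_2)\,g(\gamma_1\gamma_2+p_1p_2\cos\theta).
\end{align}

\subsection{Heavy target}

Consider the limit
\begin{align}
\epsilon=\Big|\frac{q_1}{q_2}\Big|+\Big|\frac{q_2/m_2}{q_1/m_1}\Big|\to0
\end{align}
at fixed $\gamma$ and fixed $q_1q_2/m_1b$, with the origin at particle 2. An electron passing a highly charged nucleus is an example. Particle 1 follows a relativistic Coulomb orbit, which we assume is not captured, and it loses a fraction $O(\epsilon)$ of its energy.

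In this limit $V_1$ and $Y_1$ are $O(1)$, while $V_2$ and $Y_2$ are $O(m_1/m_2)$. The bound \eqref{bound} gives $\sW=O(\epsilon q_1q_2)$. The $q_1^2$ and $q_2^2$ terms of $\Gamma$ are of the same small order, and the last term tends to $q_1q_2\,p\,g(\gamma)$. This gives Eq.~\eqref{heavy}, with error $O(\epsilon q_1q_2)$.

We can check this result without using \eqref{main}. Let $r\bm{\hat r}$ be the position of particle 1. Its mass moment changes at the rate $q_1q_2\bm K(t)$, where
\begin{align}
\bm K=\frac{r\dot r-t}{r^2}\,\bm{\hat r}\;\to\;-\frac{\bm{\hat v}_\pm}{p^2|t|} .
\end{align}
The mass moment of particle 2 changes at the rate $-tq_2\bm E$. The Heaviside-Feynman formula \cite{Feynman} gives
\begin{align}
\bm E=-q_1\Big[\frac{\bm{\hat r}}{r^2}+r\frac{d}{dt}\frac{\bm{\hat r}}{r^2}+\frac{d^2\bm{\hat r}}{dt^2}\Big],
\end{align}
with $r$ and $\bm{\hat r}$ taken at the retarded time $t'=t-r$. Integrating by parts, we find
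\begin{align}
\Delta\bm N_2=q_1q_2\Big(\big[t'\bm{\hat r}/r\big]-\int\bm K(t')\,dt'\Big).
\end{align}
As $t$ runs from $-T$ to $T$, the retarded time runs from $-T/(1-v)$ to $T/(1+v)$. The two integrals of $\bm K$ cancel except for this mismatch of ranges. The total is $q_1q_2$ times
\begin{align}
\frac{\vp-\vm}{v}-\frac{\vp\log(1+v)+\vm\log(1-v)}{p^2},
\end{align}
which agrees with \eqref{heavy} because $\log(1\pm v)=\pm\eta-\log\gamma$.

\subsection{Slow motion}

Now let $v\to0$ at fixed masses, charges and deflection angle. We put the origin at the center of mass, with $t=0$ at closest approach. Writing $q^2$ for any product of two charges, we have $\Lambda=O(q^2)$ and $\Gamma=O(q^2v)$. Radiation changes the final speed by a fraction $O(v^3)$, and the recoil velocity is $O(v^6)$. The Coulombic term is independent of the speed at leading order. Equation~\eqref{elastic} therefore holds with error $O(q^2v^4)$ when $\bm{\hat v}_\pm$ are the actual directions.

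The wave term first appears at order $q^2v^3$, through interference of dipole and quadrupole radiation. Define
\begin{align}
Q_d=\frac{q_1m_2-q_2m_1}{m_1+m_2},\qquad Q_q=\frac{q_1m_2^2+q_2m_1^2}{(m_1+m_2)^2}.
\end{align}
In Appendix~\ref{app:slow} we find
\begin{align}\label{slow}
\bm N_W={}&Q_dQ_q\,v^3\tan^3\tfrac\theta2\;\bm{\hat x}_0\Big[(\pi-\theta)\big(\csc\tfrac\theta2+\tfrac29\sin\tfrac\theta2\big)\nonumber\\
&\qquad-\cos\tfrac\theta2\,\big(\tfrac{182}{45}-\tfrac85\sin^2\tfrac\theta2\big)\Big],
\end{align}
where $\bm{\hat x}_0$ points from particle 2 to particle 1 at closest approach. For a head-on repulsive collision this tends to $-\frac{56}{135}Q_dQ_qv^3\bm{\hat x}_0$.

Equations~\eqref{elastic} and \eqref{slow} give the scoot of Rutherford scattering at any angle through order $q^2v^3$. The radiative terms point along the axis of the hyperbola, and the Coulombic term is perpendicular to it.

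\subsection{Third order in the interaction}

Finally, we consider small deflection at arbitrary speed. A term is of order $n$ if it scales as $q^2(q^2/mb)^{n-1}$. The unperturbed worldlines are $b_I+u_I\tau$, with both $b_I$ orthogonal to both $u_I$. We put $b^\mu=b_1^\mu-b_2^\mu=b\,\hat x^\mu$ and $\varrho_I=q_I/m_I$.

The wave term begins at third order. In Appendix~\ref{app:third} we find
\begin{align}\label{W3}
\sW=\frac{\pi q_1^2q_2^2}{b^3}\bigg\{&\varrho_1^2\Big[\frac{3\gamma^2+1}{12p}\,b_1\wedge u_1\nonumber\\
&\quad+\frac{2\gamma}{3p^3}\,b\wedge(\gamma u_1-u_2)\Big]+(1\leftrightarrow2)\nonumber\\
&+\varrho_1\varrho_2\Big[\frac{\mathcal E\,(b_1\wedge u_2+b_2\wedge u_1)}{4p^4(\gamma+1)}\nonumber\\
&\quad+\frac{\mathcal L}{p^6}\,b\wedge(u_1-u_2)\Big]\bigg\},
\end{align}
where the exchange $1\leftrightarrow2$ reverses $b^\mu$, and
\begin{align}
\mathcal E&=(3\gamma^2+1)\eta-p\,(3\gamma^3-4\gamma^2+9\gamma-4),\\
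\mathcal L&=(\gamma^2+2\gamma-1)\eta+p\,(\gamma^3-4\gamma^2-\gamma+2).
\end{align}
The spatial components of \eqref{W3} enter the loss of ordinary angular momentum, which is the subject of Ref.~\cite{JS}. We claim no priority for those components and have not compared the expressions.

In the CEM frame $b_1=(m_2\gamma_2/E_0)\,b$ and $b_2=-(m_1\gamma_1/E_0)\,b$. Then $\bm N_W=N_W\bm{\hat x}$, with
\begin{align}\label{NW3}
N_W={}&\frac{\pi q_1^2q_2^2}{E_0b^2}\bigg\{(m_2\varrho_1^2-m_1\varrho_2^2)\frac{(3\gamma^2+1)\gamma_1\gamma_2+8\gamma}{12p}\nonumber\\
&+\frac{(m_2-m_1)\varrho_1\varrho_2}{p^4(\gamma+1)}\Big[\mathcal L+\frac{\mathcal E}{4}\Big(1-\frac{m_1m_2p^2}{E_0^2}\Big)\Big]\bigg\}.
\end{align}

The remaining terms of \eqref{main} carry an overall factor $q^2$, so they require the outgoing velocities only through second order. To that order the scattering is elastic, with \cite{Saketh}
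\begin{align}
\theta=\frac{2q_1q_2\gamma E_0}{m_1m_2p^2b}-\frac{\pi q_1^2q_2^2(m_1+m_2)E_0}{2m_1^2m_2^2p^2b^2}.
\end{align}
Expanding \eqref{elastic}, the scoot through third order is
\begin{align}\label{third}
\Delta\bm N_{\rm mech}={}&\Big[2\Lambda-\tfrac12\theta^2\big(\Lambda+\Gamma(0)\big)\Big]\bm{\hat z}\nonumber\\
&+\Big[\theta\big(\Lambda+\Gamma(0)\big)-N_W\Big]\bm{\hat x}.
\end{align}

There are three checks. The first-order term is that of Ref.~\cite{GL}. At second order, $\theta\,\Gamma(0)$ reproduces Eq.~(55) of Ref.~\cite{GLW}. At low speed $\mathcal E\to-\frac83p^3$ and $\mathcal L\to-\frac43p^3$, so that
\begin{align}
N_W\to\frac{\pi q_1^2q_2^2(\varrho_1-\varrho_2)(m_2\varrho_1+m_1\varrho_2)}{(m_1+m_2)\,b^2v}.
\end{align}
This equals the small-angle limit of \eqref{slow}, which is derived by a different method.

\section{Discussion}\label{sec:disc}

In small-angle scattering the radiative scoot is a correction to the Coulombic one. Equation~\eqref{heavy} shows that this is a consequence of the small angle alone. At finite angle both terms are of order $q_1q_2$, and both depend on the impact parameter only through the direction $\vp$.

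The radiative term survives the limit $\epsilon\to0$, in which the fraction of energy radiated vanishes and the self-force has no effect on the orbit. The reason is that it is the product of the radiation field of the light particle and the Coulomb field of the heavy one. As $v\to1$ the Coulombic term falls off like $\log\gamma/\gamma^2$, while the total tends to
\begin{align}
\Delta\bm N_{\rm mech}\to q_1q_2(\vp-\vm).
\end{align}
The conservative formula of Ref.~\cite{GL} is thus the leading term for slow motion, but a vanishing fraction of the scoot for fast large-angle scattering off a heavy target. Hyperboloidal slices remove only $\sC_\pm$, so they leave this dominant part unchanged.

Some limitations remain. For point charges, Eq.~\eqref{main} applies to any scattering solution, but we have not constructed such solutions. (For the related Landau-Lifshitz equation at weak coupling, see Ref.~\cite{Zou}.) For the dilute plasma existence is known, so the result is unconditional there. The wave term depends on the whole history of the encounter, and we have no closed form for it when comparable masses scatter relativistically through large angles. Finally, our proof uses the linearity of Maxwell's equations and does not carry over directly to gravity.

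\appendix

\section{Wave term for slow motion}\label{app:slow}

Since $k\cdot w=0$, substitution shows that $B(w,\dot w)$ is unchanged when a multiple of $k$ is added to $w$. We may therefore replace $w$ by its spatial part $\bm w$ transverse to $\bm n$. This is homogeneous of degree $-1$ in $(s,k)$, so $\cD^{i0}$ acts on it as $\nabla^i-n^i(1+s\partial_s)$, where $\nabla$ is the gradient on the sphere. Using $\int\bm w\cdot\dot{\bm w}\,ds=0$, we obtain
\begin{align}
N_W^i=\Big\langle\int\big[\dot{\bm w}\cdot\nabla^i\bm w-s\,n^i\,\dot{\bm w}^2\big]ds\Big\rangle .
\end{align}

Let $\bm r$, $\bm v$ and $\bm a=\kappa\bm{\hat r}/r^2$ describe the Newtonian relative motion, with $\kappa=q_1q_2(m_1+m_2)/m_1m_2$. Expanding \eqref{h} in the velocity gives
\begin{align}
\bm w=\big[Q_d(\bm v-\bar{\bm v})+Q_q(\Pi-\bar\Pi)\bm n\big]_\perp .
\end{align}
Here $\Pi$ is the trace-free part of $\bm v\bm v+\kappa\bm{\hat r}\bm{\hat r}/r$, and a bar denotes the mean of the initial and final values. There is no magnetic dipole term, because $\bm r\times\bm v$ is constant.

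By parity only the product $Q_dQ_q$ survives the angular average. The averages are
\begin{align}
\langle\dot{\bm w}\cdot\nabla\bm w\rangle&=Q_dQ_q\big[\tfrac35(\Pi-\bar\Pi)\bm a-\tfrac15\dot\Pi(\bm v-\bar{\bm v})\big],\\
\langle\bm n\,\dot{\bm w}^2\rangle&=\tfrac25Q_dQ_q\,\dot\Pi\bm a .
\end{align}
We integrate the second term of the first line by parts. The boundary values cancel, leaving
\begin{align}\label{NWslow}
\bm N_W=Q_dQ_q\int\big[\tfrac45(\Pi-\bar\Pi)\bm a-\tfrac25\,t\,\dot\Pi\bm a\big]dt .
\end{align}
By the symmetry of the orbit, only the component along $\bm{\hat x}_0$ is nonzero.

Let $\phi$ be the polar angle measured from $\bm{\hat x}_0$, and let $\ell=r^2\dot\phi$. Put $\nu=\kappa/\ell=v\tan\frac\theta2$, $e=\csc\frac\theta2$ and $y=e\cos\phi-1$. For either sign of $\kappa$, the orbit is
\begin{gather}
v_r=\nu e\sin\phi,\qquad v_\phi=\ell/r=\nu y,\\
\bm a\,dt=\nu\,\bm{\hat r}\,d\phi,\qquad dt=\frac{\ell\,d\phi}{\nu^2y^2},
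\end{gather}
with $|\phi|<\phi_0=(\pi-\theta)/2$. We have $\bar\Pi_{xx}=\nu^2(e^2-1)(e^{-2}-\frac13)$ and $\bar\Pi_{xy}=0$. The first integral in \eqref{NWslow} is then
\begin{align}
&\nu^3\int\big[e+\tfrac e3\cos^2\phi+(e^{-2}-\tfrac73)\cos\phi\big]d\phi\nonumber\\
&\qquad=\nu^3\big[\tfrac73e\phi_0+(2e^{-2}-\tfrac{13}3)\sin\phi_0\big].
\end{align}
For the second, $\dot\Pi\bm a=(\kappa^2/r^4)(\frac23v_r\bm{\hat r}+2v_\phi\bm{\hat\phi})$. Its $x$ component is the time derivative of $(\nu^5/\ell e)(\frac13y^4-\frac29y^3)$. Integrating by parts gives
\begin{align}
-\int t\,(\dot\Pi\bm a)_x\,dt&=\frac{\nu^3}{e}\int\big(\tfrac13y^2-\tfrac29y\big)d\phi\nonumber\\
&=\nu^3\big[(\tfrac e3+\tfrac{10}{9e})\phi_0-\tfrac{13}9\sin\phi_0\big].
\end{align}
Adding these with weights $\frac45$ and $\frac25$ gives Eq.~\eqref{slow}.

\section{Wave term at third order}\label{app:third}

The waveform $w=w_1+w_2$ vanishes for straight lines. The leading wave term is therefore quadratic in the first-order accelerations. With $\kappa_I=q_1q_2/m_I$, these are
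\begin{align}
a_1^\mu=\kappa_1\frac{\gamma b^\mu+\tau(\gamma u_1-u_2)^\mu}{(b^2+p^2\tau^2)^{3/2}}
\end{align}
and its image under $1\leftrightarrow2$. We write $\sW=\sW_{11}+\sW_{22}+\sW_{12}$.

The self term $\sW_{11}$ is \eqref{RI} minus $q_1^2g(u_1^-\cdot u_1^+)\,u_1^-\wedge u_1^+$. To the required order this is
\begin{align}
\sW_{11}=\tfrac23q_1^2\int\big[\delta u_1\wedge a_1-(a_1\cdot a_1)\,b_1\wedge u_1\big]d\tau,
\end{align}
where $\delta u_1$ is any primitive of $a_1$ that differs from $u_1-u_1^-$ by a multiple of $u_1^+-u_1^-$. The integrals are
\begin{align}
\int\delta u_1\wedge a_1\,d\tau&=\frac{\pi\kappa_1^2\gamma}{p^3b^3}\,b\wedge(\gamma u_1-u_2),\\
-\int a_1\cdot a_1\,d\tau&=\frac{\pi\kappa_1^2(3\gamma^2+1)}{8pb^3}.
\end{align}
They give the $\varrho_1^2$ term of \eqref{W3}.

For the cross term we first use symmetry. Let $\mathcal R$ be the rotation by $\pi$ about the beam axis. It fixes $u_I$ and reverses $b_I$, and $\mathcal Ra_I(\tau)=-a_I(-\tau)$. Hence $w(-s,\mathcal Rk)=\mathcal Rw(s,k)$, so that $\sW$ is odd under $\mathcal R$ and $P$ is even. Reflection in the orbital plane is also a symmetry. Thus
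\begin{align}
P_{12}&=\mathcal P\,(u_1+u_2),\\
\sW_{12}&=b_2\wedge P_{12}+b\wedge(\mathcal Au_1+\mathcal A'u_2),
\end{align}
for scalars $\mathcal P$, $\mathcal A$ and $\mathcal A'$. Symmetry under $1\leftrightarrow2$ requires $\mathcal A+\mathcal A'=\mathcal P$, and so
\begin{align}\label{W12}
\sW_{12}=\mathcal P\,(b_1\wedge u_2+b_2\wedge u_1)+\mathcal A\,b\wedge(u_1-u_2).
\end{align}
We now set $b=1$ and work in the rest frame of particle 2, with the origin on that particle. There $P^0_{12}=(\gamma+1)\mathcal P$ and $\sW_{12}^{xz}=p\mathcal A$.

The integral $\int B(w_1,\dot w_2)\,ds$ is symmetric in $w_1$ and $w_2$. To see this, note that $\int w_1\cdot\dot w_2\,ds$ has degree $-2$ in $k$. The angular average of such a function is Lorentz invariant, so $\cD$ may be integrated by parts. The boundary terms from integrating by parts in $s$ cancel, because each $w_I$ has opposite limits at the two ends.

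By \eqref{torque}, $\sW_{12}$ is therefore $-2$ times the first variation of the torque exerted on particle 2 by the radiative field of particle 1. The same holds for the momentum. Explicitly,
\begin{align}
P^0_{12}&=-2q_2\int\delta\bm u_2\cdot\bm E^{\rm rad}\,d\tau_2,\label{PW1}\\
\sW_{12}^{xz}&=-2q_2\int\big(\delta x_2E_z^{\rm rad}-\delta z_2E_x^{\rm rad}\big)d\tau_2,\label{PW2}
\end{align}
where the displacement is chosen so that $\delta\bm u_2$ has opposite limits at the two ends.

Put $p\tau_1=\sinh\alpha\equiv s_1$ and $p\tau_2=\sinh\beta\equiv s_2$, with $c_1=\cosh\alpha$ and $c_2=\cosh\beta$. In their respective rest frames, the $(x,z)$ displacements of the particles are
\begin{align}
\frac{\kappa_1}{p^2}(\gamma c_1,-\alpha),\qquad-\frac{\kappa_2}{p^2}(\gamma c_2,-\beta).
\end{align}
In the frame of particle 1, its displacement is an electric dipole $\bm d$. The retarded fields at distance $r$ in the direction $\bm n$ are
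\begin{align}
\bm E&=\frac{(3\bm n\bm n-1)(\bm d+r\dot{\bm d})}{r^3}+\frac{(\bm n\bm n-1)\ddot{\bm d}}{r},\\
\bm B&=\Big(\frac{\dot{\bm d}}{r^2}+\frac{\ddot{\bm d}}{r}\Big)\times\bm n .
\end{align}
Particle 2 lies at $r=c_2$ and $\bm n=-(1,s_2)/c_2$, and the retarded point is $\alpha=\beta-\eta$. Boosting to the frame of particle 2 replaces $E_x$ by $\gamma E_x+pB_y$. In units of $q_1\kappa_1/p^2$, the result is
\begin{align}
c_2E_x={}&\frac{3\gamma}{c_2^3}-\frac1{c_1}-\frac{ps_2(3\gamma^2-c_2^2)}{c_2^4}-\frac{3\gamma s_2\alpha}{c_2^4}-\frac{p^3s_1}{c_1^3c_2},\\
c_2E_z={}&\frac{3s_2}{c_2^3}+\frac{p}{c_1c_2}-\frac{3\gamma ps_2^2}{c_2^4}-\frac{(2c_2^2-3)\alpha}{c_2^4}+\frac{p^3}{c_1^3c_2}.
\end{align}

The advanced field is obtained by reversing $\eta$. Reversing $\beta$ as well shows that its contribution to \eqref{PW1} and \eqref{PW2} is opposite to the retarded one. We may therefore use the retarded field in place of $\bm E^{\rm rad}$. With $d\tau_2=c_2\,d\beta/p$,
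\begin{align}
P^0_{12}&=\frac{2q_1q_2\kappa_1\kappa_2}{p^4}\int(\gamma s_2E_x-E_z)\,d\beta,\\
\sW^{xz}_{12}&=\frac{2q_1q_2\kappa_1\kappa_2}{p^5}\int(\beta c_2E_x+\gamma c_2^2E_z)\,d\beta .
\end{align}

The integrals of $c_2^{-1}$, $c_2^{-3}$ and $c_2^{-5}$ are $\pi$, $\pi/2$ and $3\pi/8$. Mixed denominators are reduced using $ps_2=\gamma c_2-c_1$, $ps_1=c_2-\gamma c_1$ and $p^2=2\gamma c_1c_2-c_1^2-c_2^2$. This gives
\begin{gather}
\int\frac{s_2\,d\beta}{c_1c_2}=\frac{\pi(\gamma-1)}{p},\qquad\int\frac{d\beta}{c_1c_2^2}=\frac{\pi}{\gamma+1},\\
\int\frac{s_2\,d\beta}{c_1^2c_2^2}=\frac{\pi(\gamma-1)}{p(\gamma+1)},\qquad\int\frac{\beta\,d\beta}{c_1^2c_2}=\frac{\pi(\gamma\eta-p)}{p^2}.
\end{gather}
Dropping terms odd in $\beta$, the energy integral is
\begin{align}
\int\bigg[&\frac{\eta(3\gamma^2s_2^2-2c_2^2+3)-\gamma ps_2^2(3p^2-c_2^2)}{c_2^5}-\frac{\gamma s_2}{c_1c_2}\nonumber\\
&-\frac{p}{c_1c_2^2}-\frac{p^3}{c_1^3}+\frac{p^4s_2}{c_1^2c_2^2}\bigg]d\beta=\frac{\pi\mathcal E}{8}.
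\end{align}
This reproduces the interference term in the radiated momentum, Eq.~(1.18) of Ref.~\cite{Saketh}. The other two integrals are
\begin{align}
\int\beta c_2E_x\,d\beta&=\frac\pi2\big[\eta(p^2+\gamma)+p(2-2\gamma-\gamma^2)\big],\\
\int\gamma c_2^2E_z\,d\beta&=\frac\pi2\big[\gamma\eta+\gamma p(2-3\gamma+p^2)\big],
\end{align}
and their sum is $\pi\mathcal L/2$. Restoring $b$, we have
\begin{align}
\mathcal P=\frac{\pi q_1q_2\kappa_1\kappa_2\,\mathcal E}{4p^4(\gamma+1)b^3},\qquad\mathcal A=\frac{\pi q_1q_2\kappa_1\kappa_2\,\mathcal L}{p^6b^3}.
\end{align}
Inserting these in \eqref{W12} gives the remaining terms of Eq.~\eqref{W3}.

\end{document}
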